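\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{complthm}{Complement}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\tX}{\widetilde X}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title[Unbounded semisimple subgroups]{Semisimple subgroups of the Cremona group lying in no maximal subgroup}
\author{Claude}
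\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every non-trivial connected semisimple group embeds in $\Bir(\IP^n)$, for all large $n$, as a subgroup lying in no maximal connected algebraic subgroup. For $\SL_2$ and $\PGL_2$ this happens exactly when $n\geq4$. We also determine the nilpotent groups which have such an embedding in some Cremona group, and we find non-commutative reductive groups which have none.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the connected algebraic subgroups, in the sense of Demazure \cite{Dem70}, of the complex Cremona group $\Bir(\IP^n)$. They were classified by Enriques \cite{Enr93} for $n=2$ and by Umemura for $n=3$ (see \cite{Ume85,BFT23}). In these dimensions each of them lies in a maximal one, and Blanc asked whether this persists for all $n$. Following Fong \cite{Fon23}, we call a connected algebraic subgroup \emph{unbounded} if no maximal connected algebraic subgroup contains it.

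Unbounded subgroups were first found in $\Bir(C\times\IP^n)$, for $C$ an irrational curve \cite{Fon20,FZ22}. Fanelli, Floris and Zimmermann \cite{FFZ23} answered Blanc's question by constructing them in $\Bir(\IP^n)$ for $n\geq5$, starting from a stably rational irrational threefold. Koll\'ar \cite{Kol24} then covered all $n\geq4$.

All these examples come from automorphism groups of unstable $\IP^1$-bundles. They have a normal vector subgroup acting along the fibres, and this subgroup is what controls the larger groups. One is led to the following.

\begin{question}
Can an unbounded subgroup of $\Bir(\IP^n)$ be reductive? Which algebraic groups occur as unbounded subgroups?
\end{question}

We show that no unipotent radical is needed.

\begin{mainthm}
Let $G$ be a non-trivial connected semisimple group and $B\subset G$ a Borel subgroup. For every $n\geq\dim B+2$, the group $\Bir(\IP^n)$ contains infinitely many pairwise non-conjugate unbounded subgroups isomorphic to $G$.

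In particular, $\Bir(\IP^n)$ has an unbounded subgroup isomorphic to $\PGL_2$ if and only if $n\geq4$, and likewise for $\SL_2$.
\end{mainthm}

For $n=4$, the example is the natural action on the symmetric square of the Hirzebruch surface $\mathbb F_m$, with $m$ large.

A connected algebraic subgroup containing an unbounded one is unbounded, so small examples are the strongest. The next result gives the smallest possible dimension, which is $2$. It also shows that the Main Theorem does not extend to all non-commutative reductive groups.

\begin{complthm}\leavevmode
\begin{enumerate}
\item A connected nilpotent linear algebraic group is isomorphic to an unbounded subgroup of some Cremona group if and only if its unipotent radical has dimension at least $2$.
\item If $r\geq5$, no unbounded subgroup of a Cremona group is isomorphic to $\SL_2\times\Gm^r$.
\end{enumerate}
\end{complthm}

To prove the Main Theorem, we let $G$ act with a general stabiliser containing the $N$-torsion $F$ of a maximal torus $T$, for $N$ large. Reductive subgroups of $\Bir(\IP^n)$ have bounded dimension, and this forces those containing $G$ to commute with an action of $T/F$. We deduce that each of them can be enlarged by a vector group. To handle non-reductive groups, we twist the orbits by a reflection of the Weyl group along a non-uniruled cover of the orbit space. The total space remains rational, but every larger group has to preserve the fibration. The case $n=4$ needs one more argument.

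We do not determine the full list of groups that occur, and we do not claim that the bound $\dim B+2$ is optimal in rank at least two.

The enlargement in Lemma~\ref{lem:enlarge} is a group-theoretic form of the elementary transformations used in \cite{Fon20,FFZ23,Kol24}. The twist is modelled on Umemura's quadric fibrations \cite{BFT23,FlZ24}. Stably rational threefolds appear only in part (1) of the Complement, where the idea of using them comes from \cite{FFZ23}.

\section{Preliminary results}

The ground field is $\IC$. Varieties are irreducible, but need not be complete. We write $\sim$ for birational equivalence and $X/G$ for a rational quotient. \emph{Maximal} means maximal among connected algebraic subgroups. An \emph{overgroup} of $G\subset\Bir(X)$ is a connected algebraic subgroup of $\Bir(X)$ containing $G$. Lie algebras are denoted by gothic letters and viewed as spaces of rational vector fields.

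\subsection{Group actions}
The following facts are classical.
\begin{itemize}
\item[(F1)] If $X$ is rational, the connected algebraic subgroups of $\Bir(X)$ are linear. A rational action of a connected linear group is regular on some smooth projective model \cite{Wei55,Sum74}. Two regular models have isomorphic stable dense open subsets.
\item[(F2)] If a connected solvable linear group $S$ acts on $X$, then $X\dashrightarrow X/S$ has a rational section, and $\IC(X)$ is purely transcendental over $\IC(X)^S$ \cite{Ros56,Pop15}. Hence connected linear groups act trivially on non-ruled varieties.
\item[(F3)] A reductive subgroup of a linear group lies in a Levi subgroup \cite{Mos56}.
\item[(F4)] A faithful torus action is generically free. Hence connected reductive subgroups of $\Bir(\IP^n)$ have rank at most $n$, and their dimension is bounded by a constant $c(n)$.
\end{itemize}

\subsection{Enlarging a group}
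A rational function is \emph{$H$-finite} if it lies in a finite-dimensional rational $H$-submodule of $\IC(X)$. Invariant functions are $H$-finite, and so are regular functions on a regular model.

\begin{lemma}\label{lem:enlarge}
Let $H\subset\Bir(X)$ be connected, linear and not reductive. Let $V$ be the centre of its unipotent radical. If $\IC(X)^V$ contains a non-constant $H$-finite function, then $H$ is not maximal.
\end{lemma}
\begin{proof}
Taking powers of the function, we find $H$-modules $M\subset\IC(X)^V$ of arbitrarily large finite dimension. Let $\sum f_i\otimes v_i\in M\otimes V$ act by $x\mapsto(\sum f_i(x)v_i)\cdot x$. This defines a rational action of $(M\otimes V)\rtimes H$. For $v\neq0$ the group $\IC v$ acts generically freely, so $M\otimes v$ acts faithfully. Thus $H$ has overgroups of arbitrarily large dimension.
\end{proof}

\begin{lemma}\label{lem:transl}
Let a connected reductive group $H$ act regularly on $\tX$, commuting with a free right action of a torus $A$. Let $\iota$ be an automorphism of $\tX$ of finite order which commutes with $H$ and normalises $A$. Suppose that $\iota$ permutes a finite set of pairs $(\nu_i,\xi_i)$, each formed of a character and a cocharacter of $A$, with $\langle\nu_i,\xi_j\rangle=\delta_{ij}$. Put
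\[
\cO_i=\{f\in\cO(\tX)\mid f(xa)=\nu_i(a)f(x)\text{ for all }a\in A\}.
\]
If $\bigoplus\cO_i$ has a non-zero $\iota$-invariant element, then the image of $H$ in $\Bir(\tX/\iota)$ is not maximal.
\end{lemma}
\begin{proof}
For $f=(f_i)\in\bigoplus\cO_i$, set $\tau_f(x)=x\cdot\prod_i\xi_i(1+f_i(x))^{-1}$. For $f'_i\in\cO_i$ we have $f'_i\circ\tau_f=f'_i/(1+f_i)$, hence $\tau_{f'}\tau_f=\tau_{f+f'}$. Moreover $\tau_f\neq\mathrm{id}$ for $f\neq0$, and $h\tau_fh^{-1}=\tau_{hf}$ for $h\in H$ and for $h=\iota$.

A non-zero finite-dimensional $H$-submodule of $(\bigoplus\cO_i)^\iota$ therefore gives a non-trivial vector group in $\Bir(\tX/\iota)$ normalised by $H$. It is not contained in the image of $H$, which is reductive.
\end{proof}

\subsection{Fixed loci and fibrations}

\begin{lemma}\label{lem:rigid}
Let a connected algebraic group $G$ act regularly and faithfully on a smooth rational variety $X$, and let $\pi\colon X\to Y$ be an invariant morphism. Let $F\subset G$ be finite, and let $Z$ be a component of $X^F$ such that $GZ$ is dense. If $\pi|_Z$ factors through a dominant morphism from $Z$ to a non-uniruled variety, then $\pi$ is invariant under every overgroup $H$ of $G$.
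\end{lemma}
\begin{proof}
By (F1) we may work on a regular model for $H$. The identity component $C$ of the centraliser of $F$ in $H$ preserves the closure of $Z$. The orbits of $C$ are unirational, so $\pi|_Z$ is $C$-invariant.

Let $z\in Z$ be general and $\eta\in\mf h$. The average $\bar\eta$ of $\eta$ under $F$ lies in $\mf c$. Since $F$ fixes $z$ and $\pi$, we get $d\pi(\eta(z))=d\pi(\bar\eta(z))=0$. Translating by $G$, we see that $d\pi$ kills $\mf h$ on a dense subset.
\end{proof}

\section{Large finite stabilisers}\label{sec:not}

Here we prove the estimate which controls reductive overgroups. The notation below is kept until the end of Section~\ref{sec:one}.

Let $G$ and $n$ be as in the Main Theorem. Write $B=TU$, with $T$ a maximal torus and $U$ unipotent, and let $\Xi$ be the character lattice of $T$. For a simple root $\alpha$, let $\sigma$ be its reflection, $P\supset B$ the corresponding minimal parabolic subgroup and $P_u$ the unipotent radical of $P$. Let $N$ be a large integer prime to the order of the centre of $G$, and put
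\[
F=\{t\in T\mid t^N=1\},\qquad A=T/F.
\]
The characters of $A$ form the lattice $N\Xi$, which contains no root. The torus $A$ acts freely on $G/FP_u$ by right multiplication. The group $G$ acts faithfully on $G/FP_u$: the kernel is solvable, hence central, and $F$ meets the centre trivially.

\begin{proposition}\label{prop:weights}
If $N$ is large enough in terms of $G$ and $n$, the following holds for every variety $W$. Any $G$-module $\mf m$ of rational vector fields on $G/FP_u\times W$ with $\dim\mf m\leq c(n)$ consists of $A$-invariant fields.
\end{proposition}
\begin{proof}
The locus where all fields of $\mf m$ are regular is $G$-stable. After shrinking $W$, we may thus assume that $W$ is smooth and the fields are regular. The regular vector fields form a rational $G\times A$-module. Suppose that $\mf m$ projects non-trivially to its part of $A$-weight $\nu\in N\Xi$.

The image is $G$-stable. It therefore contains an eigenvector for the left action of $T$, of weight $\mu$ say, which is non-zero at some point $x=(FP_u,w)$. The automorphisms $x'\mapsto tx't^{-1}$, for $t\in T$, fix $x$. Their weights on the tangent space $\mf g/\mf p_u\oplus T_wW$ are roots or zero. Hence one of $\mu\pm\nu$ is a root or zero.

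As $G$ is semisimple, it has finitely many modules of dimension at most $c(n)$. So $\mu$, and therefore $\nu$, lies in a finite set independent of $N$. For $N$ large this forces $\nu=0$.
\end{proof}

We fix such an $N$. We also need some covers. For $d\geq1$, let $q$ be a general polynomial of degree $2d+2$ on $\IA^d$, and set
\[
Y=\{q\neq0\}\subset\IA^d,\qquad Y_k=\{(y,z)\in Y\times\Gm\mid z^k=q(y)\}.
\]
The variety $Y_2$ is open in a smooth double cover of $\IP^d$ with trivial canonical class, so it is not uniruled.

\section{Groups of rank at least two}

In this section $G$ has rank $\ell\geq2$. We start by choosing the simple root.

\begin{lemma}\label{lem:lattice}
Let $\alpha$ be a simple root of minimal length in its simple factor. There are a dominant $\lambda\in\Xi$ and a cocharacter $\xi$ with $\langle\lambda,\xi\rangle=1$, such that either $\sigma$ fixes $\lambda$ and $\xi$, or $\langle\sigma\lambda,\xi\rangle=0$.
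\end{lemma}
\begin{proof}
The lattice $D=\Xi/(\Xi\cap\mathbb Q\alpha)$ is dual to the lattice of $\sigma$-fixed cocharacters. It contains $\Xi^\sigma$ with index at most $2$, because $\alpha^\vee$ embeds $\Xi/(\Xi^\sigma+\IZ\alpha)$ in $\IZ/2$. The dominant elements of $\Xi^\sigma$ span a cone with non-empty interior, which therefore contains a basis $b_1,\dots,b_{\ell-1}$ of $D$.

If the index is $1$, take $\lambda=b_1$. If $\ell\geq3$, take for $\lambda$ one of $b_1,b_2,b_1+b_2$ lying in $\Xi^\sigma$. In both cases $\lambda$ is primitive in $D$, which gives the first alternative.

Suppose that $\ell=2$ and the index is $2$. Then $\alpha$ is primitive, and $b_1$ lifts to some $\lambda\in\Xi$ with $\langle\lambda,\alpha^\vee\rangle=1$. So $\lambda$ and $\sigma\lambda=\lambda-\alpha$ form a basis of $\Xi$, and we take $\xi$ from the dual basis. Let $\beta$ be the other simple root. The weight $2\lambda-\alpha\in\Xi^\sigma$ is dominant and non-zero, hence $2\langle\lambda,\beta^\vee\rangle\geq1+\langle\alpha,\beta^\vee\rangle\geq0$. Thus $\lambda$ is dominant.
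\end{proof}

\begin{construction}\label{cstr:high}
Let $d=n-\dim B-1\geq1$. Choose a representative $\dot\sigma\in P$ of $\sigma$ with $\dot\sigma^4=1$, and set
\[
\tX=G/FP_u\times Y_4,\qquad\iota(gFP_u,y,z)=(g\dot\sigma FP_u,y,\sqrt{-1}\,z),\qquad X=\tX/\iota.
\]
Then $X$ is smooth of dimension $n$, and $G$ acts faithfully on it. The projection $\pi\colon X\to Y$ satisfies $\tX=X\times_YY_4$.
\end{construction}

\begin{theorem}\label{thm:high}
The variety $X$ is rational, and $G\subset\Bir(X)$ is unbounded.
\end{theorem}

The proof rests on two lemmas.

\begin{lemma}\label{lem:high1}
The variety $X$ is rational, and $\pi$ is invariant under every overgroup of $G$.
\end{lemma}
\begin{proof}
Let $B^-$ be the opposite Borel subgroup. The rational quotient of $G/P_u$ by $B^-$ is the flag variety $\IP^1$ of $P/P_u$. Hence $X/B^-\sim(\IP^1/F\times Y_4)/\iota$. Choose a coordinate $u$ on $\IP^1/F$ which is an eigenfunction of $\iota$. Then $\IC(X)^{B^-}=\IC(Y)(uz^a)$ for some $a$, and $X$ is rational by (F2).

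No root is trivial on $F$, so the image $Z$ of $A\times Y_4\subset\tX$ is a component of $X^F$, as one sees on tangent spaces. Clearly $GZ=X$. The set $A\times Y_4$ is preserved by $\iota^2$ and is disjoint from its image under $\iota$. So $Z=(A\times Y_4)/\iota^2$ maps onto $Y_2$, and Lemma~\ref{lem:rigid} applies.
\end{proof}

\begin{lemma}\label{lem:high2}
Let $H$ be a reductive overgroup of $G$. After shrinking $Y$, the group $H$ acts regularly on $\tX$ and commutes with $A$ and $\iota$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:high1}, $H$ acts rationally on $\tX=X\times_YY_4$ over $Y_4$, commuting with $\iota$. It commutes with $A$ by Proposition~\ref{prop:weights} applied to $\mf h$. Hence it acts on $\tX/A=O\times Y_4$, where $O=G/TP_u$. Let $X'$ be a projective regular model of this action. For general $x\in X'$, the orbit $Gx\simeq O$ is dense in $Hx$. We claim that $Gx=Hx$.

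The smooth projective variety $Q=G/B\times_{G/P}G/B$ has two $G$-orbits, namely $O$ and the diagonal, which is a divisor. The indeterminacy locus of $Q\dashrightarrow\overline{Hx}$ is $G$-stable of codimension at least $2$, hence empty. So $\overline{Hx}$ has at most two $G$-orbits. If the claim fails, the general $H$-orbit is therefore projective.

In that case, sending a point to its stabiliser gives an equivariant rational map $\varphi$ from $O\times Y_4$ to a flag variety of $H$. It is $\iota$-invariant, and it is an open immersion on $O\times\{w\}$ for general $w\in Y_4$. Let $o\in O$ be the base point. Then $\varphi(o,w)$ lies in the open $G$-orbit and has stabiliser $TP_u$. There are finitely many such points, since $TP_u$ has finite index in its normaliser. As $Y_4$ is irreducible, $\varphi(o,w)$ does not depend on $w$. Now $\varphi\circ\iota=\varphi$ shows that $\dot\sigma$ fixes this point, which is absurd. The claim follows.

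Consider a general $H\times A$-orbit in a regular model of $\tX$. It has dimension $\dim O+\dim A$, the torus $A$ acts freely on it, and it maps onto $O$ by the claim. Every $G\times A$-orbit in it is thus open, so there is only one. Hence the general $H\times A$-orbits are the sets $G/FP_u\times\{w\}$, and (F1) concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $H$ be an overgroup of $G$. If $H$ is not reductive, it is not maximal by Lemmas~\ref{lem:high1} and \ref{lem:enlarge}.

Suppose that $H$ is reductive, and shrink $Y$ as in Lemma~\ref{lem:high2}. Identify $A$ with $T$ by the $N$-th power map. We apply Lemma~\ref{lem:transl} to the $\sigma$-orbit of the pair $(\lambda,\xi)$ of Lemma~\ref{lem:lattice}. Let $v$ be a highest weight vector of weight $N\lambda$. The coordinates of $g\mapsto gv$ are functions on $G/FP_u$ of the required weight, so $\bigoplus\cO_i\neq0$. This space contains an eigenvector of $\iota$, whose product with a suitable power of $z$ is invariant. Hence $H$ is not maximal.
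\end{proof}

\section{The groups $\SL_2$ and $\PGL_2$}\label{sec:one}

Lemma~\ref{lem:lattice} has no analogue in rank one, so we use a bigger torus.

\begin{construction}\label{cstr:one}
Put $m=N$ if $G=\SL_2$, and $m=2N$ if $G=\PGL_2$. Let $d=n-4$; if $d=0$, let $Y$ and $Y_2$ be a point. Set
\[
\tX=\GL_2/(\mu_m\times\mu_m)\times Y_2,\qquad X=\tX/\iota.
\]
Here $\mu_m\times\mu_m$ consists of diagonal matrices, and $\iota$ exchanges the two columns and acts on $Y_2$ by $z\mapsto-z$. The group $G$ acts faithfully on $X$ by left multiplication.

The diagonal torus acts on the right through $\widehat A=\Gm^2$, whose coordinates are the $m$-th powers of the entries, and $A=\{(a,a^{-1})\}\subset\widehat A$. Put $s=\det^m$, so that $\iota^*s=\pm s$. The map $(g,s)\mapsto g\cdot\mathrm{diag}(1,s^{1/m})$ gives a $G\times A$-equivariant isomorphism
\[
G/F\times W\simeq\tX,\qquad W=\Gm\times Y_2.
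\]
\end{construction}

\begin{theorem}\label{thm:one}
The variety $X$ is rational, and $G\subset\Bir(X)$ is unbounded.
\end{theorem}

We write $(u_i,v_i)$ for the $i$-th column, and put $p_i=v_i^m$ and $K=\IC(Y_2)$.

\begin{lemma}\label{lem:one1}\leavevmode
\begin{enumerate}
\item The variety $X$ is rational of dimension $n$.
\item The map $X\to Y$ is invariant under every overgroup of $G$.
\item There is no $G$-equivariant rational map $X\dashrightarrow G/B=\IP^1$.
\item Every reductive overgroup $H$ of $G$ acts rationally on $\tX$ over $Y_2$, commuting with $A$ and $\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Taking sums and differences of the $u_i/v_i$ and of the $p_i$, we get $\IC(\tX)=K(a_1,a_2,b_1,b_2)$, with $a_j$ invariant and $b_j$ anti-invariant under $\iota$. So $\IC(X)$ equals $\IC(Y)(a_1,a_2,zb_1,zb_2)$ if $d\geq1$, and $\IC(a_1,a_2,b_1^2,b_1b_2)$ if $d=0$.

(2) We may assume $d\geq1$. Then $\widehat A\times Y_2$ maps isomorphically onto a component of $X^F$, and Lemma~\ref{lem:rigid} applies.

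(3) An equivariant map $\tX\dashrightarrow\IP^1$ sends $\{F\}\times W$ to one of the two fixed points of $F$. So it is given by one of the two columns, and it is not $\iota$-invariant.

(4) Let $\theta$ be a vector field generating the action of $A$. Since $\iota_*\theta=-\theta$, its square descends to a rational section $\Theta$ of $\mathrm{Sym}^2T_X$, and $\tX\sim\{v\in T_X\mid v^2=\Theta\}$. By Proposition~\ref{prop:weights}, the pull-back of $\mf h$ to $\tX$ commutes with $\theta$. So $H$ preserves $\Theta$ and lifts to $\tX$, commuting with $A$ and $\iota$. It fixes $K$ because it is connected and fixes $\IC(Y)$.
\end{proof}

\begin{lemma}\label{lem:normal}
The group $G$ is normal in every reductive overgroup $H$.
\end{lemma}
\begin{proof}
Replace $H$ by the product of those simple factors to which $G$ projects non-trivially. We must show that $H=G$. The group $H$ acts on $\tX/A=G/T\times W$ over $Y_2$, so with orbits of dimension at most $3$. Let $x$ be a general point of a regular model and $S\subset H$ its stabiliser. Then $\mf t_x=\mf s\cap\mf g$ is a Cartan subalgebra of $\mf g$.

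A field in $\mf s$ restricts to a constant multiple of $\theta$ on the $A$-orbit above $x$. This defines a character of $\mf s$ which is non-zero on $\mf t_x$. Therefore
\begin{equation}\label{eq:char}
\mf t_x\not\subset[\mf s,\mf s].
\end{equation}
An ideal of $\mf h$ contained in the general $\mf s$ is killed by these characters, so it acts trivially on $\tX$ and is zero.

Suppose first that $S$ is reductive. The Killing form of $\mf h$ is then non-degenerate on $\mf s$, and $\mf s$ acts faithfully on its orthogonal complement. So $\mf s\subset\mf{so}_3$, and \eqref{eq:char} gives $\dim\mf s=1$. Thus $\dim H\leq4$ and $H=G$.

Suppose now that $S$ is not reductive. By Borel--Tits \cite[\S30.3]{Hum75}, it lies in a proper parabolic subgroup canonically attached to it. Applying this at the generic point, we get an $H$-equivariant, $\iota$-invariant rational map $\varphi$ from $\tX/A$ to a flag variety $\Phi$ of $H$. We may take $\Phi$ of Picard rank one. The group $G$ acts non-trivially on $\Phi$. By Lemma~\ref{lem:one1}(3) we have $\Phi\neq\IP^1$, so $\Phi$ is $\IP^2$, $\IP^3$ or a quadric threefold.

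By Lemma~\ref{lem:one1}(3) again, the stabiliser of $\varphi(x)$ in $G$ is not a Borel subgroup, so $G\varphi(x)$ is a surface. The weights of $\mf t_x$ at $x$ are $\alpha,-\alpha,0,\dots,0$, and both non-zero weights survive in $T_{\varphi(x)}\Phi$. Hence $\mf t_x$ has trace zero on this space. Let $Q\subset H$ be the stabiliser of $\varphi(x)$. The kernel of the trace on $\mf q$ is $[\mf q,\mf q]$, and this algebra is perfect for each possible $\Phi$. By \eqref{eq:char}, it is not contained in $\mf s$.

It follows that $\Phi=\IP^2$, and that $Q/S$ is a curve with a non-trivial action of a perfect group, that is, $\IP^1$. So $H/S$ is either $\IP^2\times\IP^1$ or the variety of full flags in $\IC^3$. In the first case, the map $x\mapsto S$ contradicts Lemma~\ref{lem:one1}(3). In the second case $\mf h=\mf{sl}_3$, in which a Cartan subalgebra of any $\mf{sl}_2$ is spanned by a regular element. Then $\mf t_x$ fixes finitely many flags, so the general stabiliser of $G$ on $H/S$ is finite. This is again a contradiction.
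\end{proof}

\begin{proposition}\label{prop:GL2}
Every reductive overgroup $H$ of $G$ is conjugate, by a birational map commuting with $G$, to a subgroup of $\GL_2/\mu_m$ acting by left multiplication.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:normal} we have $H=GC$, with $C$ connected, reductive and centralising $G$. The group $C$ acts on $\IC(\tX)^G=K(s)$ over $K$, hence on $\IP^1_K$. Let $M_i$ be the space of forms of degree $m$ in $u_i,v_i$. It is the $G$-module generated by $p_i$. The spaces $M_1,M_2$ generate $\IC(\tX)$ over $K$, and $s\in M_1M_2$.

Take $B$ upper triangular. Since $B\times A$ has a dense orbit in $G/F$, its eigenfunctions with the same weight as $p_1$ form the set $K(s)^*p_1$. This set is $C$-stable. Let $T'$ be a maximal torus of $C$. On an affine model of $\tX/U$ with a regular action of $T\times A\times T'$, write $p_1$ as a quotient of regular $T\times A$-eigenfunctions. Replacing each of them by a non-zero $T'$-homogeneous component, we obtain a $T'$-eigenfunction $fp_1$ with $f\in K(s)^*$.

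Put $\bar f=\iota^*f$. As $T'$ commutes with $G$ and $\iota$, it acts on $fM_1$ and $\bar fM_2$ by one and the same character. So $f\bar fs$ is a $T'$-eigenfunction. It has odd order at $s=0$ and at $s=\infty$, hence $T'$ fixes these two points. This holds for every $T'$, so $C$ fixes them.

The derived group of $C$ therefore fixes $K(s)$. It then acts on $p_1$ through a homomorphism to $K(s)^*$, so it fixes $M_1$ and $M_2$, and it is trivial. Thus $C=T'$, and $s$ is a $C$-eigenfunction.

If $C$ fixes $s$, we may take $f=1$. Otherwise the eigenfunction $f\bar f$ lies in $K^*s^{2j}$ for some $j$, and we replace $f$ by $fs^{-j}$. In both cases we now have $f\bar f\in K^*$. Using the action of $\widehat A$, define
\[
\psi(x)=x\cdot(f(x),\bar f(x)).
\]
This map commutes with $G$ and $\iota$. We have $\psi^*M_1=fM_1$, $\psi^*M_2=\bar fM_2$ and $\psi^*s\in K^*s$, so $\psi$ is birational. The group $\psi C\psi^{-1}$ acts on $M_1$ and $M_2$ by a single character, that is, by scalar matrices.
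\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose that $H$ is a maximal overgroup of $G$. If $H$ is reductive, we may assume that $H\subset\GL_2/\mu_m$ by Proposition~\ref{prop:GL2}. This contradicts Lemma~\ref{lem:transl}, applied to $\widehat A$, its two coordinates and the invariant element $(p_1,p_2)$. So $H$ is not reductive. Lemmas~\ref{lem:one1}(2) and \ref{lem:enlarge} then force $d=0$.

Let $S$ be the solvable radical of $H$, and $V$ the centre of its unipotent radical. By (F3) and Proposition~\ref{prop:GL2}, we have $H=SG$. By Lemma~\ref{lem:enlarge}, every $G$-finite function on $X/S$ is constant. Hence $X/S\sim G/J$ with $\cO(G/J)=\IC$. In rank one, $G/J$ is quasi-affine unless $J$ is a Borel subgroup, and Lemma~\ref{lem:one1}(3) excludes that case. So $J=G$.

Thus a regular model for $H$ has an open orbit $X_0$ on which $S$ is transitive. The quotient $X_0/V$ is homogeneous under a solvable group, hence affine. By Lemma~\ref{lem:enlarge} it is a point. So $X_0\simeq V\simeq\IC^4$, and $H$ acts by affine transformations. Then $H\subsetneq\PGL_5$, a contradiction.
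\end{proof}

\section{Nilpotent groups}

We now drop the notation of Section~\ref{sec:not} and prove the following.

\begin{proposition}\label{prop:nilp}
Let $G=U\times T$, where $T$ is a torus and $U$ is unipotent of dimension at least $2$. Then $G$ is isomorphic to an unbounded subgroup of $\Bir(\IP^n)$. One can take $n=\dim G+2$ if $\dim G\geq3$, and one of $n=4,5$ if $G=\Ga^2$.
\end{proposition}

We use the local structure theorem \cite[Theorem~4.7]{Tim11}. Let a connected reductive group $H$, with Borel subgroup $B_H$, act on a variety $X$. Then there are a parabolic subgroup $P=P_uL\supset B_H$, a closed subgroup $L_0$ with $[L,L]\subset L_0\subset L$, and a $P$-equivariant birational map
\begin{equation}\label{eq:LST}
X\sim P/L_0\times Z,
\end{equation}
where $P$ acts trivially on $Z$. The group $B_H$ is transitive on $P/L_0$, and $\dim H/P=\dim P_u\leq\dim P/L_0$. So a general point $x$ satisfies
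\begin{equation}\label{eq:dim}
\dim Hx\leq2\dim B_Hx.
\end{equation}

\begin{lemma}\label{lem:pure}
If $S\subset S'$ are connected solvable linear groups acting on $X$, then $\IC(X)^S$ is purely transcendental over $\IC(X)^{S'}$.
\end{lemma}
\begin{proof}
We may assume that $S$ has codimension one in $S'$. Indeed, if the unipotent radicals differ, then $N_{S'_u}(S_u)/S_u$ contains a one-dimensional subgroup stable under a maximal torus of $S$; if they agree, we enlarge the torus. The extension now has transcendence degree at most one. By (F2) it lies in a purely transcendental extension, so L\"uroth's theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nilp}]
Let $Y$ be an irrational threefold such that $Y\times\IP^2$ is rational \cite{BCTSSD85,SB04}. It is not ruled, since unirational surfaces are rational. Choose $v\colon Y\dashrightarrow\mf u$ whose coordinates are linearly independent over $\IC$. Let $X\to Y$ be the family of homogeneous spaces $G/\exp(\IC v(y))$. The line $\IC v(y)$ is not constant, so $G$ acts faithfully. By (F2), $X\sim Y\times\IP^{\dim G-1}$.

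\emph{Case 1: $X$ is rational.} This holds whenever $\dim G\geq3$. Let $H$ be an overgroup, $R$ its unipotent radical, and $B_H\supset G$ a Borel subgroup. By Lemma~\ref{lem:pure}, $\IC(X)^{B_H}=\IC(X)^G=\IC(Y)$. Applying \eqref{eq:LST} to $H/R$, we find a $G$-equivariant birational map $X/R\sim G/S\times Y$, for a fixed subgroup $S\subset G$.

For general $y$, a conjugate of $v(y)$ lies in $\mf s$, so $v(y)\in(\mf s\cap\mf u)+[\mf u,\mf u]$. These vectors span $\mf u$, hence $\mf u\subset\mf s$. So $U$ acts trivially on $X/R$. In particular $R\neq1$ and $\IC(X/R)^T=\IC(Y)$.

Let $T'$ be a maximal torus of $B_H/R$ containing the image of $T$. Then $\IC(Y)=\IC(X/R)^{T'}$, so this field is stable under the normaliser of $T'$. It is therefore fixed pointwise by all Borel subgroups of $H/R$ containing $T'$, hence by $H$. By Lemma~\ref{lem:enlarge}, $H$ is not maximal.

\emph{Case 2: $G=\Ga^2$, and $Y'=Y\times\IP^1$ is irrational.} Choose $f\in\IC(Y')$ with irreducible non-uniruled general fibres, for instance from a general pencil of sufficiently ample divisors. Replace $X$ by the rational fivefold $Y'\times\IA^1$, on which $(a,b)\in G$ acts by $(y,t)\mapsto(y,t+a+bf(y))$. Let $H$, $R$ and $B_H$ be as before. By Lemma~\ref{lem:pure}, the unirational variety $Z=X/B_H$ is irrational, so $\dim Z\geq3$.

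Suppose that $R=1$. The value of $f$ is determined by the stabiliser in $G$. So by \eqref{eq:LST}, $f$ factors through the first factor of $Y'\sim((P/L_0)/G)\times Z$. Its fibres are then uniruled, a contradiction.

Hence $R\neq1$. The general $B_H$-orbit in $X/R$ has dimension $e\leq2$, so $\dim X/R\geq e+3>2e$. By \eqref{eq:dim}, $H$ has a non-constant invariant, and Lemma~\ref{lem:enlarge} applies.
\end{proof}

\section{Groups which always lie in a maximal subgroup}

\begin{proposition}\label{prop:good}
Let $X$ be rational. Let $G\subset\Bir(X)$ be isomorphic to $\Gm^r$ or $\Ga\times\Gm^r$ with $r\geq0$, or to $\SL_2\times\Gm^r$ with $r\geq5$. Then $G$ lies in a maximal subgroup.
\end{proposition}

By (F4), it is enough to find an overgroup all of whose overgroups are reductive. Let $T_1$ be a torus and $E\to(\IP^1)^j$ a $T_1$-torsor. We call $E$ \emph{negative} if the line bundle attached to each non-trivial character of $T_1$ has degree at most $-3$ on some factor. The group $L=T_1\times\SL_2^j$ acts transitively on $E$.

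\begin{lemma}\label{lem:negative}
Let $E$ be negative and let $Z$ be a variety. A non-trivial vector group $V\subset\Bir(Z\times E)$ normalised by $L$ commutes with $L$, and it acts non-trivially on $Z$.
\end{lemma}
\begin{proof}
The tangent bundle of $E$ is an extension of the pull-back of $T_{(\IP^1)^j}$ by a trivial bundle. Decomposing into $T_1$-weights and using negativity, we get $\cO(E)=\IC$ and $H^0(E,T_E)=\mf l$. The fields of $\mf v$ are regular on an $L$-stable open set, so
\[
\mf v\subset\mathrm{Der}\,\IC(Z)\oplus(\IC(Z)\otimes\mf t_1)\oplus(\IC(Z)\otimes\mf{sl}_2)^{\oplus j}.
\]
A non-trivial $\SL_2^j$-isotypic component of $\mf v$ would have the form $M\otimes\mf{sl}_2$, which is not commutative. So $\mf v$ lies in the first two summands, and it commutes with $L$. If $V$ acted trivially on $Z$, its orbits would lie in $T_1$-orbits, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
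A faithful action of $\Gm^r$ or $\Ga\times\Gm^r$ is generically free, so $X\sim X/G\times G$ by (F2). Split off factors $\IP^1$ from $X/G$ as long as possible. We get $X\sim Z\times(\IP^1)^j$, with $Z$ non-ruled (possibly a point) and $G\subset\PGL_2^j$. By Lemma~\ref{lem:negative} with $T_1=1$ and by (F2), all overgroups of $\PGL_2^j$ are reductive.

Now let $G=\SL_2\times\Gm^r$ with $r\geq5$, and let $B=TU$ be a Borel subgroup.

\emph{Case 1: there is an equivariant map $X\dashrightarrow G/B$.} Then $X\sim G\times^BX'$ for some $B$-variety $X'$. By (F2), the generic fibre of $X'\dashrightarrow X'/B$ is birational to a quotient of $B$ by a subgroup defined over $\IC(X')^B$. As $\dim U=1$, this subgroup is conjugate over that field to $UD$ or to $D$, for some $D\subset T$. Since $G/D\sim G/UD\times\IP^1$, we obtain an equivariant map
\[
X\sim X'/B\times G/UD\times(\IP^1)^\epsilon,\qquad\epsilon\in\{0,1\}.
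\]
The variety $G/UD$ is a torus bundle over $\IP^1$ of rank at least $r$. So it is the product of a $\Gm$-bundle, of degree $b$ say, with a torus of dimension at least $r-1$. Hence $X\sim Z\times E$, where $Z$ is non-ruled, $E$ is the $\Gm$-bundle of multidegree $(b,3,-3,0,\dots,0)$, and $G$ lies in the image of $L$. We conclude as above.

\emph{Case 2: there is no such map.} Let $T'\supset\Gm^r$ be a torus of maximal dimension in $\Bir(X)$ commuting with $\SL_2$. Let $D$ be the kernel of its action on $X/\SL_2$. The group $D$ acts freely on a general $\SL_2$-orbit, so it is a quotient of a closed subgroup of $\SL_2$. Its character group is thus generated by two elements, and $D$ lies in a two-dimensional subtorus $T_1\subset T'$.

Every character of $T'/T_1$ is the weight of an $\SL_2$-invariant eigenfunction. Therefore $X\sim X_1\times^{T_1}T'$ for some $\SL_2\times T_1$-variety $X_1$. Put $j=\dim T'-2\geq3$, and identify the characters of $T_1$ with the multidegrees
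\[
(3a_1,3a_2,3a_3,0,\dots,0),\qquad a_1+a_2+a_3=0.
\]
This defines a negative torsor $E$. It is a toric variety under the image of a maximal torus of $L$, and we identify this image with $T'$, compatibly with $T_1$. Then $X\sim X_1\times^{T_1}E$ carries an action of $\SL_2\times L$, whose image $H$ contains $G$ and $T'$. As an $L$-variety, $X\sim X_1/T_1\times E$.

Suppose that $H$ has a non-reductive overgroup. By Lemma~\ref{lem:negative}, there is a vector group $V\neq0$ normalised by $\SL_2$ and centralised by $T'$. The map $X\dashrightarrow X/V$ is generically an affine bundle, equivariant under $\SL_2\times T'$. The generic stabiliser of this group on $X/V$ is reductive, since otherwise its unipotent radical would define a map as in Case 1.

The generic orbit in $X/V$ is therefore affine. By complete reducibility, extensions of equivariant vector bundles on it split. So the affine bundle has an equivariant rational section. The homotheties centred at this section form a group $\Gm$ which commutes with $\SL_2\times T'$ but not with $V$. This contradicts the choice of $T'$.
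\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Main Theorem]
For each large $N$ prime to the order of the centre, Theorems~\ref{thm:high} and \ref{thm:one} give an unbounded subgroup of $\Bir(\IP^n)$ isomorphic to $G$. The number of components of its general stabiliser is a conjugacy invariant, and it is at least $N$. So infinitely many conjugacy classes occur.

For $\SL_2$ and $\PGL_2$ we have $\dim B+2=4$. For $n\leq3$ there are no unbounded subgroups, by the classifications of Enriques and Umemura \cite{Enr93,Ume85,BFT23}.
\end{proof}

\begin{proof}[Proof of the Complement]
A connected nilpotent linear group is the product of its unipotent radical and a torus. Both statements thus follow from Propositions~\ref{prop:nilp} and \ref{prop:good}.
\end{proof}

\end{document}
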